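\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathbf{MO}}
\newcommand{\two}{\mathbf 2}

\begin{document}

\title{Amalgamation classes of orthomodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{06C15; 03C52; 03G12; 08B25; 03C10}

\keywords{Orthomodular lattice; amalgamation property; superamalgamation;
quantum logic; horizontal sum; Fra\"\i ss\'e limit; quantifier elimination}

\begin{abstract}
The amalgamation property is known to fail for orthomodular lattices, for
modular ortholattices, and for the non-Boolean varieties generated by
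orthomodular lattices of bounded height. We settle all the remaining cases:
Boolean algebras form the only nontrivial variety of orthomodular lattices
with the amalgamation property. In fact, if a class of orthomodular lattices
is closed under subalgebras and has the amalgamation property, then its
members are horizontal sums of Boolean algebras.

This yields complete lists of the countable ultrahomogeneous orthomodular
lattices, of the orthomodular lattices with quantifier elimination, and of the
universal classes with amalgamation. By contrast, there is a variety with the
superamalgamation property lying strictly between Boolean algebras and
ortholattices.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

When a variety of ordered algebras serves as the semantics of a logic, a basic
task is to determine which of its subvarieties have the amalgamation property
(AP). These correspond to the extensions of the logic with the Robinson
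property, a strong form of interpolation \cite{MMT}. The classical answers are
due to Maksimova \cite{Ma}, who found that exactly eight varieties of Heyting
algebras have AP, and to Day and Je\v zek \cite{DJ}, who found that exactly
three varieties of lattices have it. The case of modular lattices had been
treated in \cite{GJL}.

J\'onsson \cite{J1} called for theorems which deal with AP for many classes at
once. Lipparini \cite{L} has obtained a positive theorem of this kind. Under a
completion hypothesis, a class with the superamalgamation property retains
the property when closure operations, isotone operations and the like are
added. His theorem covers semilattices, lattices, Heyting algebras and Boolean
algebras, and leads to Fra\"\i ss\'e limits and, in some cases, to model
completions.

Orthomodular lattices, the algebras of quantum logic, are missing from this
list, and it is natural to ask which classes of them could take part in such
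a theory. The closest earlier work is by Bruns and Harding \cite{BH}. They
proved that the variety of all orthomodular lattices does not have AP, although
its members can always be amalgamated over a Boolean subalgebra. They also
proved that amalgamation over Boolean subalgebras fails for modular
ortholattices, and for every non-Boolean variety generated by orthomodular
lattices of bounded height. Since a failure of AP need not pass to smaller or
to larger varieties, this leaves the general case of unbounded height
undecided. As far as we know, it has remained so.

We solve the problem for all varieties, and indeed for all classes closed
under subalgebras. \emph{The only varieties of orthomodular lattices with AP
are the trivial variety and the variety of Boolean algebras}
(Theorem \ref{var}). Classical logic is therefore the only consistent
axiomatic extension of orthomodular logic with the Robinson property.
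More generally, \emph{if a class of orthomodular lattices is closed under
subalgebras and has AP, then each of its members is a horizontal sum of
Boolean algebras} (Theorem \ref{main}). It suffices to assume amalgamation
over finite subalgebras.

It follows that AP fails for every non-Boolean quasivariety, and for every
non-Boolean class of finite orthomodular lattices closed under subalgebras
and finite products (Corollary \ref{quasi}). It also fails for the expansions
of non-Boolean varieties by the unary operations studied in \cite{L}
(Corollary \ref{expa}). On the model-theoretical side, we determine the
countable ultrahomogeneous orthomodular lattices, the orthomodular lattices
with quantifier elimination, and the universal classes with AP
(Theorem \ref{qe} and Corollary \ref{univ}).

The difficulty is that almost nothing is known about the amalgams which an
arbitrary class provides. We get around it by amalgamating only over finite
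subalgebras whose isomorphism type can be computed in advance. After the
preliminaries in Section \ref{prel}, we show in Section \ref{cycsec} how to
produce copies of the lattices $\MO_n$ in prescribed positions. In
Section \ref{sqsec} an automorphism of $\MO_8$ is used to obtain two copies of
$\MO_2$ which commute with each other. We then find, next to such copies, a
subalgebra $\MO_3\times\two$ which obeys a positivity law in every
orthomodular extension. The law is not determined by the isomorphism type of
the subalgebra, and this gives the main theorems in Section \ref{mainsec}.
Section \ref{homsec} contains the model-theoretical consequences. In
Section \ref{fur} we discuss the hypotheses and show that at least four
varieties of ortholattices have AP.

\section{Preliminaries} \label{prel}

An \emph{ortholattice} is a bounded lattice with an antitone involution $'$
such that $x\vee x'=1$. It is \emph{orthomodular} if $x\leq y$ implies
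$y=x\vee(x'\wedge y)$. Subalgebras and embeddings refer to the language
$\{\wedge,\vee,{}',0,1\}$, and classes are closed under isomorphism.
We write $x\perp y$ for $x\leq y'$, and $\two$ for the two-element Boolean
algebra.

\begin{definition} \label{ap}
A class $\mathcal S$ \emph{amalgamates over} an algebra $\mathbf C$ if, for all
$\mathbf A,\mathbf B\in\mathcal S$ and all embeddings
$\alpha:\mathbf C\to\mathbf A$ and $\beta:\mathbf C\to\mathbf B$, there are
$\mathbf D\in\mathcal S$ and embeddings $\iota:\mathbf A\to\mathbf D$ and
$\kappa:\mathbf B\to\mathbf D$ with $\iota\alpha=\kappa\beta$. The class has
\emph{AP} if it amalgamates over each of its members. It has the
\emph{superamalgamation property} if, in addition, the amalgams can be chosen
so that every inequality between an element of $\iota(A)$ and an element of
$\kappa(B)$ is interpolated by an element of $\iota\alpha(C)$.
\end{definition}

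In an orthomodular lattice, $x$ \emph{commutes} with $y$ if
$x=(x\wedge y)\vee(x\wedge y')$. Let $Z(e)$ be the set of the elements which
commute with $e$, and put
\begin{align*}
\gamma(x,y)&=(x\vee y)\wedge(x\vee y')\wedge(x'\vee y)\wedge(x'\vee y'),\\
\varphi_e(x)&=e\wedge(e'\vee x).
\end{align*}
The map $\varphi_e$ is the \emph{Sasaki projection} onto $e$. In a lattice of
closed subspaces it is induced by the orthogonal projection onto $e$.
The following standard facts are all we need from the theory of
orthomodular lattices; see \cite{K} or \cite{BH2}.

\begin{lemma} \label{facts}
The following hold in every orthomodular lattice.
\begin{enumerate}
\item Commutation is symmetric, and comparable elements commute. The lattice
is Boolean if and only if any two elements commute.
\item $Z(e)$ is a subalgebra. The interval $[0,e]$ is an orthomodular lattice
with orthocomplement $x\mapsto e\wedge x'$, and
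$x\mapsto(x\wedge e,x\wedge e')$ is an isomorphism of $Z(e)$ onto
$[0,e]\times[0,e']$.
\item $x$ commutes with $y$ if and only if $\gamma(x,y)=0$.
\item $\varphi_e$ preserves finite joins, and $\varphi_e(x)=e\wedge x$ for
$x\in Z(e)$.
\item If $y\leq e$, then $y\perp x$ if and only if $y\perp\varphi_e(x)$.
\end{enumerate}
\end{lemma}

\begin{definition} \label{gen}
Two elements $x,y$ form a \emph{generic pair}, or $x$ is \emph{generic to} $y$,
if $\gamma(x,y)=1$, that is,
\[
x\vee y=x\vee y'=x'\vee y=x'\vee y'=1.
\]
For subspaces this is the generic position of Halmos \cite{Ha}.

The orthomodular lattice $\MO_n$ consists of $0$, $1$ and $2n$ pairwise
incomparable elements $m_0,m_0',\dots,m_{n-1},m_{n-1}'$.
\end{definition}

In a nontrivial ortholattice, the members of a generic pair differ from $0$
and $1$. If $n\geq2$ and $x_0,\dots,x_{n-1}$ are pairwise generic, then
$m_i\mapsto x_i$ extends to an embedding of $\MO_n$. Every permutation of the
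$m_i$ extends to an automorphism of $\MO_n$.

\begin{lemma} \label{loc}
Let $x,y$ belong to an orthomodular lattice, and let $e=\gamma(x,y)$. Then
$x,y\in Z(e)$, and $x\wedge e$, $y\wedge e$ form a generic pair in $[0,e]$.
\end{lemma}

\begin{proof}
Each of the four joins defining $e$ is above $x$ or above $x'$, hence belongs
to $Z(x)$. Thus $e\in Z(x)$, and similarly $e\in Z(y)$. The homomorphism
$z\mapsto z\wedge e$ from $Z(e)$ to $[0,e]$ sends $\gamma(x,y)$ to the top
element.
\end{proof}

An orthomodular lattice is a \emph{horizontal sum of Boolean algebras} if it is
the union of $\{0,1\}$ and of a family of Boolean subalgebras, the
\emph{summands}, with the following properties: each summand has more than
two elements, distinct summands intersect in $\{0,1\}$, and elements other
than $0,1$ taken from distinct summands form a generic pair. In particular,
every Boolean algebra and every $\MO_n$ is such a sum. The next lemma is
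folklore.

\begin{lemma} \label{hs}
For an orthomodular lattice $\mathbf L$, the following are equivalent.
\begin{enumerate}
\item $\mathbf L$ is a horizontal sum of Boolean algebras.
\item $\gamma$ takes only the values $0$ and $1$ in $\mathbf L$.
\item $\MO_2\times\two$ cannot be embedded into $\mathbf L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Since $\gamma$ takes the value $(1,0)$ in
$\MO_2\times\two$, (2) implies (3). If $e=\gamma(x,y)\notin\{0,1\}$, then
$\MO_2$ embeds into $[0,e]$ by Lemma \ref{loc}, so $\MO_2\times\two$ embeds
into $Z(e)$. Thus (3) implies (2).

Assume (2), and let $a\notin\{0,1\}$. Two elements below $a$ are not generic in
$\mathbf L$, so they commute. Hence $[0,a]$ is Boolean. The same holds for
$[0,a']$, and therefore for $Z(a)$. If $b\in Z(a)\setminus\{0,1\}$, we get
$Z(a)\subseteq Z(b)$, and equality follows by symmetry. Thus the distinct
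subalgebras $Z(a)$, for $a\notin\{0,1\}$, can be taken as summands.
\end{proof}

\begin{definition} \label{closed}
A class of orthomodular lattices is \emph{closed} if it is closed under
subalgebras, finite products and intervals of the form $[0,e]$.
\end{definition}

Every variety is closed, since $[0,e]$ is a homomorphic image of $Z(e)$. By
Lemmas \ref{facts} and \ref{loc}, a closed class with a non-Boolean member
contains $\MO_2$.

\section{A cycle lemma} \label{cycsec}

In this section we amalgamate only over finite Boolean algebras. The atoms of
the Boolean algebra are arranged in a cycle, and the two algebras to be
amalgamated take turns in linking consecutive atoms. This determines certain
joins in every possible amalgam.

\begin{lemma} \label{cyc}
Let $n\geq2$ be even. Suppose that $\mathcal S$ is a closed class which
contains $\MO_n$ and amalgamates over $\two^{2n}$. Let
$\mathbf L\in\mathcal S$ and $u\in L\setminus\{0,1\}$. Then $\mathbf L$ has an
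extension $\mathbf D\in\mathcal S$ with pairwise generic elements
$p_0,\dots,p_{n-1}$ such that
\begin{enumerate}
\item each $p_i$ commutes with $u$;
\item each $p_i$ is generic to every $y\in L$ which is generic to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Indices are taken modulo $n$. In a direct power, let $x^{(k)}$ be the tuple with
$x$ in position $k$ and $0$ elsewhere. Identify $\mathbf L$ with the diagonal
of $\mathbf L^n$, put $v=u'$, and define elements of $\mathbf L^n$ by
\[
(a_k,b_k)=
\begin{cases}
(u^{(k)},u^{(k+1)}) & \text{if $k$ is even},\\
(v^{(k)},v^{(k+1)}) & \text{if $k$ is odd}.
\end{cases}
\]
Then $\{b_{k-1},a_k\}=\{u^{(k)},v^{(k)}\}$ for every $k$. So the $a_k$ and the
$b_k$ are the atoms of the Boolean subalgebra
$\mathbf C=\{0,u,v,1\}^n\cong\two^{2n}$. Embed $\mathbf C$ into $(\MO_n)^n$ by
\[
a_k\mapsto (m_k)^{(k)},\qquad b_k\mapsto (m_k')^{(k)}.
\]
Let $\mathbf D\in\mathcal S$ amalgamate $\mathbf L^n$ and $(\MO_n)^n$ over
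$\mathbf C$. We regard $\mathbf L^n$ as a subalgebra of $\mathbf D$. Let
$p_i\in D$ be the image of the constant tuple $(m_i,\dots,m_i)$.

The $p_i$ are pairwise generic. The element
$u=\bigvee_{k\text{ even}}(a_k\vee b_k)$ corresponds in $(\MO_n)^n$ to the tuple
$(1,0,\dots,1,0)$, and this gives (1).

Let $y\in L$ be generic to $u$. Computing in $\mathbf L^n$, we get
\begin{equation}\label{e1}
y\vee a_k=y\vee b_{k-1}\qquad\text{for every $k$}.
\end{equation}
Computing in $(\MO_n)^n$, we get
\begin{gather}
\label{e2} a_i\leq p_i,\qquad b_i\leq p_i',\\
\label{e3} p_i\vee a_k=p_i\vee b_k,\qquad p_i'\vee a_k=p_i'\vee b_k
\qquad\text{for $k\neq i$}.
\end{gather}
List the atoms of $\mathbf C$ in the order
\begin{equation}\label{list}
b_i,\ a_{i+1},\ b_{i+1},\ a_{i+2},\ \dots,\ a_{i-1},\ b_{i-1},\ a_i.
\end{equation}
Let $z$ be either $p_i\vee y$ or $p_i'\vee y$. By \eqref{e1} and \eqref{e3}, if
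$z$ is above one of two consecutive terms of \eqref{list}, then it is above
both. By \eqref{e2}, $z$ is above the first or the last term. Hence $z=1$.
The same argument applies to $y'$, and (2) follows.
\end{proof}

\begin{corollary} \label{cor}
Suppose that $\mathcal S$ is a closed class which contains $\MO_2$ and
amalgamates over $\two^4$.
\begin{enumerate}
\item $\mathcal S$ contains $\MO_n$ for every $n$.
\item Some member of $\mathcal S$ has pairwise generic elements $c,r,s$ and an
element $x\neq0$ such that
\begin{equation}\label{bad}
x\leq c\qquad\text{and}\qquad x\perp r\wedge(x\vee s).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose that $k\geq2$ and $\MO_k\in\mathcal S$. Apply Lemma \ref{cyc} with
$n=2$, $\mathbf L=\MO_k$ and $u=m_0$. The $k+1$ elements
$p_0,p_1,m_1,\dots,m_{k-1}$ are pairwise generic, so $\MO_{k+1}\in\mathcal S$.

(2) Carry out the construction in Lemma \ref{cyc} with $n=2$,
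$\mathbf L=\MO_2$, $u=m_0$ and $y=m_1$. In $\mathbf L^2$ we have
\[
a_0=(u,0),\qquad b_0=(0,u),\qquad a_1=(0,u'),\qquad b_1=(u',0).
\]
The elements $c=p_0$, $r=p_1'$ and $s=(y,y)$ are pairwise generic. Let $x=a_0$,
so that $0\neq x\leq c$. Since $x\vee s=(1,y)$, the orthocomplement of
$r\wedge(x\vee s)$ is $z=p_1\vee(0,y')$. By \eqref{e2},
\[
z\geq a_1\vee(0,y')=(0,1)\geq b_0.
\]
By \eqref{e3}, $z\geq p_1\vee b_0\geq a_0=x$, as required.
\end{proof}

For subspaces, $r\wedge(x\vee s)$ is the projection of $x$ onto $r$ along $s$.
So \eqref{bad} says that a part of $c$ is orthogonal to its own oblique
projection. We now look for a triple $c,r,s$ for which this is impossible.

\section{Commuting generic pairs} \label{sqsec}

\begin{definition} \label{sq}
A \emph{square} in a nontrivial orthomodular lattice is a quadruple
$(p,q;u,w)$ such that $p,q$ form a generic pair, $u,w$ form a generic pair, and
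each of $p,q$ commutes with each of $u,w$.
\end{definition}

A square remains a square in every orthomodular extension. The model to keep
in mind is the lattice of subspaces of $\mathbb Q^2\otimes\mathbb Q^2$, with
$p,q$ coming from two lines in the first factor and $u,w$ from two lines in
the second.

\begin{proposition} \label{sqex}
Suppose that $\mathcal S$ is a closed class which contains $\MO_2$ and
amalgamates over $\two^4$, $\two^8$ and $\MO_8$. Then some member of
$\mathcal S$ has a square.
\end{proposition}

\begin{proof}
By Corollary \ref{cor}(1), $\MO_4\in\mathcal S$, so Lemma \ref{cyc} is available
with $n=4$. Let $u,w$ be a generic pair in $\MO_2$. Applying the lemma to
$\MO_2$ and $u$, we get an extension $\mathbf D_1\in\mathcal S$ with pairwise
generic elements $p_0,\dots,p_3$ which commute with $u$ and are generic to $w$.
Applying it to $\mathbf D_1$ and $w$, we get an extension
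$\mathbf D_2\in\mathcal S$ with pairwise generic elements $q_0,\dots,q_3$ which
commute with $w$ and are generic to each $p_i$.

The eight elements $p_i,q_j$ generate a subalgebra $\mathbf C\cong\MO_8$. Let
$\sigma$ be the automorphism of $\mathbf C$ which exchanges $p_2$ with $q_0$,
exchanges $p_3$ with $q_1$, and fixes the other four generators. Amalgamating
$\mathbf D_2$ with itself, we get an extension $\mathbf E\in\mathcal S$ of
$\mathbf D_2$ and an embedding $\kappa:\mathbf D_2\to\mathbf E$ which agrees
with $\sigma$ on $C$.

The elements $u^*=\kappa(u)$ and $w^*=\kappa(w)$ form a generic pair. Moreover,
$u^*$ commutes with $p_0,p_1,q_0,q_1$, and $w^*$ commutes with
$p_2,p_3,q_2,q_3$. Thus each entry of the following table is a generic pair
whose members commute with the labels of its row and of its column.
\[
\begin{array}{c|cc}
 & u^* & w^*\\ \hline
u & p_0,\,p_1 & p_2,\,p_3\\
w & q_0,\,q_1 & q_2,\,q_3
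\end{array}
\]
If each of $u,w$ commutes with each of $u^*,w^*$, then $(u,w;u^*,w^*)$ is a
square in $\mathbf E$.

Otherwise, choose $a\in\{u,w\}$ and $b\in\{u^*,w^*\}$ with
$e=\gamma(a,b)\neq0$, and let $p,q$ be the corresponding entry. The subalgebras
$Z(p)$ and $Z(q)$ contain $a$ and $b$, hence they contain $e$. So
$a,b,p,q\in Z(e)$. By Lemma \ref{loc}, and since $z\mapsto z\wedge e$ is a
homomorphism on $Z(e)$, the quadruple
$(p\wedge e,q\wedge e;a\wedge e,b\wedge e)$ is a square in $[0,e]$. This
interval belongs to $\mathcal S$.
\end{proof}

The next lemma involves no amalgamation. In its statement and proof, meets are
written by juxtaposition.

\begin{lemma} \label{pos}
Let $(p,q;u,w)$ be a square in an orthomodular lattice $\mathbf L$, and put
\begin{equation}\label{crs}
\ell=pu\vee qu',\qquad c=\varphi_\ell(qw),\qquad r=\varphi_\ell(pw),\qquad
s=\varphi_\ell(u').
\end{equation}
\begin{enumerate}
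\item $\ell\notin\{0,1\}$, and $c,r,s$ are pairwise generic in $[0,\ell]$.
\item If $x\in L$ satisfies \eqref{bad}, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi$ for $\varphi_\ell$. By Lemma \ref{facts}(2), $\ell\in Z(u)$ and
\[
\ell'=p'u\vee q'u'.
\]
The same lemma shows that $az\vee bz=z$ whenever $a,b\in Z(z)$ and $a\vee b=1$.
We shall use this rule repeatedly. For $y\in\{p,q\}$ it gives
\[
y\vee\ell'\geq(yu\vee p'u)\vee(yu'\vee q'u')=u\vee u'=1,
\]
and for $y\in\{w,w'\}$ it gives
\[
y\vee\ell'\geq(p'y\vee p'u)\vee(q'y\vee q'u')=p'\vee q'=1.
\]
Therefore
\begin{equation}\label{full}
y\vee\ell'=1\quad\text{and}\quad\varphi(y)=\ell,
\qquad\text{for $y\in\{p,q,w,w'\}$}.
\end{equation}
As $w\neq1$, we get $\ell\neq1$. Similarly,
$w\vee\ell\geq(pw\vee pu)\vee(qw\vee qu')=1$ shows that $\ell\neq0$.

Next we check that
\begin{equation}\label{orth}
\varphi(qw)\perp pw'\qquad\text{and}\qquad\varphi(qw')\perp pw.
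\end{equation}
Let $h=q'u'$ and $t=p'u\vee qw$. Then $t\leq h'$, $\ell\leq h'$ and
$\ell'\vee qw=h\vee t$. Hence
\[
\varphi(qw)\leq h'\wedge(h\vee t)=\varphi_{h'}(t)=t\leq p'\vee w.
\]
This is the first relation. The second is proved with $w'$ in place of $w$.

(1) Consider the three pairs
\[
(qw,\ pw'),\qquad (pw,\ qw'),\qquad (u',\ u).
\]
The images under $\varphi$ of their first components are $c$, $r$ and $s$. In
each pair, the images of the two components are orthogonal. For the first two
pairs this follows from \eqref{orth} and Lemma \ref{facts}(5). For the third
it follows from $\varphi(u')=\ell u'$ and $\varphi(u)=\ell u$. So the images of
the second components lie below the orthocomplements of $c$, $r$ and $s$ in
$[0,\ell]$.

It is then enough to show that $\varphi(a)\vee\varphi(b)=\ell$ whenever $a$ and
$b$ are components of different pairs. We have
\[
qw\vee pw=w,\quad qw\vee qw'=q,\quad pw'\vee pw=p,\quad pw'\vee qw'=w',
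\]
and, for $y\in\{p,q\}$, $\tilde w\in\{w,w'\}$ and $\tilde u\in\{u,u'\}$,
\[
y\tilde w\vee\tilde u\geq y\tilde w\vee y\tilde u=y.
\]
Thus in all twelve cases $a\vee b$ is above one of $p,q,w,w'$. Since $\varphi$
preserves joins, \eqref{full} gives the conclusion.

(2) Let $x$ satisfy \eqref{bad}, and put $z=\varphi_p(x)$. We claim that
\begin{equation}\label{obl}
\varphi(z)\leq r\wedge(x\vee s).
\end{equation}
Since $x\leq c$, \eqref{orth} gives $x\perp pw'$, hence $z\perp pw'$ by
Lemma \ref{facts}(5). As $z\leq p$, and $pw$ is the orthocomplement of $pw'$ in
$[0,p]$, we get $z\leq pw$. Thus $\varphi(z)\leq r$. Furthermore,
\[
z\leq x\vee p'=x\vee p'u\vee p'u'\leq x\vee\ell'\vee u'.
\]
Applying $\varphi$, and using $x\leq\ell$, we obtain $\varphi(z)\leq x\vee s$.
This proves \eqref{obl}.

By \eqref{bad} and \eqref{obl}, $x\perp\varphi(z)$. We now use
Lemma \ref{facts}(5) three times. Since $x\leq\ell$, we get $x\perp z$. Since
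$z\leq p$, we get $z\perp\varphi_p(x)=z$, so that $z=0$. Then
$p\perp\varphi_p(x)$, whence $p\perp x$. Therefore
$x\leq p'\wedge\ell=(p\vee\ell')'=0$, by \eqref{full}.
\end{proof}

\section{Amalgamation implies a horizontal sum decomposition} \label{mainsec}

We deal first with closed classes. Here four fixed finite algebras are
enough to detect the failure of AP.

\begin{theorem} \label{var}
Let $\mathcal S$ be a closed class of orthomodular lattices which amalgamates
over each of
\[
\two^4,\qquad\two^8,\qquad\MO_8,\qquad\MO_3\times\two.
\]
Then every member of $\mathcal S$ is a Boolean algebra.

In particular, exactly two varieties of orthomodular lattices have AP: the
trivial variety and the variety of Boolean algebras.
\end{theorem}

\begin{proof}
Suppose that $\mathcal S$ has a non-Boolean member, so that
$\MO_2\in\mathcal S$. By Proposition \ref{sqex}, some $\mathbf A\in\mathcal S$
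has a square. Define $\ell,c,r,s\in A$ by \eqref{crs}. By Lemma \ref{pos}(1),
and since $Z(\ell)\cong[0,\ell]\times[0,\ell']$, there is an embedding
$\alpha:\MO_3\times\two\to\mathbf A$ with
\[
\alpha(m_0,0)=c,\qquad\alpha(m_1,0)=r,\qquad\alpha(m_2,0)=s.
\]
By Corollary \ref{cor}(2), some $\mathbf B\in\mathcal S$ has pairwise generic
elements $c^*,r^*,s^*$ and an element $x^*$ such that $0\neq x^*\leq c^*$ and
$x^*\perp r^*\wedge(x^*\vee s^*)$. The algebra $\mathbf B\times\two$ belongs to
$\mathcal S$, and there is an embedding
$\beta:\MO_3\times\two\to\mathbf B\times\two$ with
\[
\beta(m_0,0)=(c^*,0),\qquad\beta(m_1,0)=(r^*,0),\qquad\beta(m_2,0)=(s^*,0).
\]
By amalgamation, there are an extension $\mathbf D\in\mathcal S$ of $\mathbf A$
and an embedding $\kappa:\mathbf B\times\two\to\mathbf D$ with
$\kappa\beta=\alpha$. The element $x=\kappa(x^*,0)$ is nonzero and satisfies
\eqref{bad} in $\mathbf D$. But the square of $\mathbf A$ is a square in
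$\mathbf D$, and \eqref{crs} defines the same elements there. This contradicts
Lemma \ref{pos}(2).

For the last statement, recall that varieties are closed classes and that
Boolean algebras have AP, even the superamalgamation property \cite{Ma}.
\end{proof}

Closure under products and intervals can be dispensed with, because AP itself
supplies enough of it.

\begin{theorem} \label{main}
Let $\mathcal K$ be a class of orthomodular lattices which is closed under
subalgebras and amalgamates over each of its finite members. Then every member
of $\mathcal K$ is a horizontal sum of Boolean algebras.
\end{theorem}

\begin{proof}
Suppose not. By Lemma \ref{hs}, $\MO_2\times\two\in\mathcal K$. Hence $\MO_2$
belongs to the class
\[
\mathcal S=\{\,\mathbf L\mid\mathbf L\times\two\in\mathcal K\,\}.
\]
We obtain a contradiction by showing that $\mathcal S$ satisfies the hypotheses
of Theorem \ref{var}. Clearly $\mathcal S$ is closed under subalgebras.
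Lemma \ref{facts}(2) gives
\begin{equation}\label{int}
\text{if $\mathbf D\in\mathcal K$, $e\in D$ and $e\neq1$, then
$[0,e]\in\mathcal S$}.
\end{equation}
Applying \eqref{int} to the elements $(e,0)$ of $\mathbf L\times\two$, we see
that $\mathcal S$ is closed under intervals.

Suppose that a finite algebra $\mathbf C$ is embedded into
$\mathbf A,\mathbf B\in\mathcal S$. Let $\mathbf D\in\mathcal K$ amalgamate
$\mathbf A\times\two$ and $\mathbf B\times\two$ over $\mathbf C\times\two$, and
let $e$ be the image of $(1,0)$. Then $[0,e]$ amalgamates $\mathbf A$ and
$\mathbf B$ over $\mathbf C$, and belongs to $\mathcal S$ by \eqref{int}.

It remains to consider products. Let $\mathbf A,\mathbf B\in\mathcal S$; we may
assume that both are nontrivial. Let $\mathbf D\in\mathcal K$ amalgamate
$\mathbf A\times\two$ and $\two\times\mathbf B$ over $\two\times\two$, and let
$e$ be the image of $(1,0)$. Then $\mathbf A$ embeds into $[0,e]$ and
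$\mathbf B$ embeds into $[0,e']$, so $\mathbf A\times\mathbf B$ embeds into
$Z(e)$. We have shown that
\begin{equation}\label{prod}
\text{the product of two nontrivial members of $\mathcal S$ belongs to
$\mathcal K$}.
\end{equation}
Now $\two^2\in\mathcal S$, being a subalgebra of $\MO_2$. By \eqref{prod},
$\mathbf B\times\two^2\in\mathcal K$, that is,
$\mathbf B\times\two\in\mathcal S$. By \eqref{prod} again,
$\mathbf A\times\mathbf B\times\two\in\mathcal K$, that is,
$\mathbf A\times\mathbf B\in\mathcal S$.
\end{proof}

\begin{corollary} \label{quasi}
If a class of orthomodular lattices is closed under subalgebras and finite
products and has AP, then it consists of Boolean algebras. In particular, no
non-Boolean quasivariety of orthomodular lattices has AP.
\end{corollary}

\begin{proof}
If $\gamma$ takes a value $e\neq0$ in a member $\mathbf L$, then it takes the
value $(e,0)$ in $\mathbf L\times\mathbf L$. This is excluded by
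Theorem \ref{main} and Lemma \ref{hs}.
\end{proof}

We can now tell exactly which varieties of orthomodular lattices satisfy the
conclusion of Lipparini's theorem.

\begin{corollary} \label{expa}
Let $\mathcal V$ be a nontrivial variety of orthomodular lattices, and let
$\mathcal V^+$ be the class of all expansions of its members by a closure
operation, that is, an isotone, extensive and idempotent operation. The
following are equivalent.
\begin{enumerate}
\item $\mathcal V^+$ has the superamalgamation property.
\item $\mathcal V^+$ has AP.
\item $\mathcal V$ is the variety of Boolean algebras.
\end{enumerate}
The same holds for interior, isotone and antitone operations, and for the
other kinds of unary operations listed in \cite[Definition 3.4]{L}.
\end{corollary}

\begin{proof}
That (3) implies (1) is part of \cite[Corollary 4.3]{L}, and (1) implies (2)
trivially. Every member of $\mathcal V$ can be expanded to a member of
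$\mathcal V^+$ by the identity map, or by $'$ in the antitone case. Embeddings
preserve these operations. Hence (2) implies that $\mathcal V$ has AP, and
Theorem \ref{var} gives (3).
\end{proof}

\section{Homogeneity and quantifier elimination} \label{homsec}

A structure is \emph{ultrahomogeneous} if every isomorphism between finitely
generated substructures extends to an automorphism. The countable
ultrahomogeneous structures are the Fra\"\i ss\'e limits
\cite[Section 7.1]{H}. Here ``countable'' includes ``finite''.

\begin{theorem} \label{qe}
For an orthomodular lattice $\mathbf L$ with more than two elements, the
following are equivalent.
\begin{enumerate}
\item The first-order theory of $\mathbf L$ has quantifier elimination.
\item $\mathbf L$ is a horizontal sum of Boolean algebras, and either all the
summands have four elements or all the summands are atomless.
\end{enumerate}
If $\mathbf L$ is countable, they are also equivalent to
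\begin{enumerate}
\item[(3)] $\mathbf L$ is ultrahomogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), let $\mathcal K$ be the class of the subalgebras of models of the
theory of $\mathbf L$. It has AP, by quantifier elimination and the elementary
amalgamation theorem \cite[Theorem 6.4.1]{H}. Under (3), let $\mathcal K$ be the
class of the algebras embeddable into $\mathbf L$. It amalgamates over its
finite members, with $\mathbf L$ itself as the amalgam. In either case
$\mathbf L$ is a horizontal sum of Boolean algebras, by Theorem \ref{main}.
All elements other than $0,1$ satisfy the same quantifier-free formulas, hence,
in either case, the same formulas. So either all of them are atoms or none is.
This gives (2).

Assume (2), with $\mathbf L$ countable. A subalgebra generated by $n\geq1$
elements has at most $n\cdot2^{2^n}$ elements. The summands are isomorphic to
each other and ultrahomogeneous. Let $f$ be an isomorphism between finite
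subalgebras. Two elements other than $0,1$ lie in the same summand exactly
when they commute. Hence $f$ induces a bijection between two finite sets of
summands, which extends to a permutation $\pi$ of the set of all summands. For
every summand $\mathbf B$, the restriction of $f$ to $B$ extends to an
isomorphism of $\mathbf B$ onto $\pi(\mathbf B)$. The union of these maps is an
automorphism extending $f$. This proves (3).

A countable, uniformly locally finite, ultrahomogeneous structure in a finite
language has quantifier elimination \cite[Section 7.4]{H}. So (2) implies (1)
for countable $\mathbf L$. By Lemma \ref{hs}, (2) is a first-order condition,
and the general case follows from the L\"owenheim--Skolem theorem.
\end{proof}

For $n<\omega$, let $\mathcal B_n$ be the class of the nontrivial horizontal
sums of Boolean algebras with at most $n$ summands. Define $\mathcal B_\omega$
in the same way, with no bound on the number of summands. Let $\mathcal M_n$
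consist of those members of $\mathcal B_n$ whose summands all have four
elements. Thus $\mathcal B_0=\mathcal M_0$ contains only the copies of $\two$.

\begin{corollary} \label{univ}
The nonempty universal classes of nontrivial orthomodular lattices which have
AP are exactly the classes $\mathcal B_n$ and $\mathcal M_n$, for
$0\leq n\leq\omega$. The theory of each of them has a model completion.
\end{corollary}

\begin{proof}
The listed classes are universal. Indeed, they are obtained by forbidding
$\MO_2\times\two$ as a subalgebra, together with $\MO_{n+1}$ if $n$ is finite,
and with $\two^3$ in the case of $\mathcal M_n$. They are also locally finite,
and a locally finite universal class is determined by its finite members.

The finite members of $\mathcal B_n$ are, up to isomorphism, the finite
subalgebras of the horizontal sum of $n$ countable atomless Boolean algebras.
The same holds for $\mathcal M_n$ and the sum of $n$ copies of $\two^2$. For
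$n=0$ the sum is meant to be $\two$. By Theorem \ref{qe}, each listed class
therefore consists of the subalgebras of the models of a theory with
quantifier elimination. So it has AP, and that theory is its model completion.

Conversely, let $\mathcal K$ be a nonempty universal class of nontrivial
orthomodular lattices with AP. By Theorem \ref{main}, $\mathcal K$ is locally
finite. Its finite members thus have AP, and they have the joint embedding
property by amalgamation over $\two$. Their Fra\"\i ss\'e limit is $\two$ or one
of the sums in Theorem \ref{qe}. Hence $\mathcal K$ has the same finite members
as one of the listed classes, and is equal to it.
\end{proof}

\section{Further remarks} \label{fur}

\begin{remark}
(a) Some non-Boolean algebra is needed in the list in Theorem \ref{var}, since
the variety of all orthomodular lattices amalgamates over every Boolean
algebra \cite{BH}. The use of $\MO_3$ in a counterexample to AP also goes back
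to \cite{BH}.

(b) Both algebras $\mathbf A$ and $\mathbf B$ in the proof of Theorem \ref{var}
have a small linear model, the lattice $\mathbf Q$ of the subspaces of
$\mathbb Q^4$. A square in $\mathbf Q$ is described after Definition \ref{sq}.
The amalgam in Corollary \ref{cor}(2) is realized in $\mathbf Q$ by taking
$a_0,b_0,a_1,b_1$ to be the coordinate axes. Hence $\mathbf Q$ and
$\mathbf Q\times\two$, which are modular, have no orthomodular amalgam over a
suitable copy of $\MO_3\times\two$.

In this model Lemma \ref{pos}(2) has a simple meaning. The projection of $c$
onto $r$ along $s$ is the restriction of the positive operator
$P_\ell P_pP_\ell$, where $P$ denotes orthogonal projection.
\end{remark}

Orthomodularity cannot be omitted from Theorem \ref{var}, since the variety of
all ortholattices has AP \cite{BH}, and even the superamalgamation property
\cite{Mi}. By analogy with \cite{DJ}, one might expect this to be the only
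further example. There is, however, a fourth variety.

Let $\mathcal W$ be the variety of the ortholattices satisfying
$\gamma(x,y)=0$. Such lattices were used by Pavi\v ci\'c and Megill \cite{PM}
as nondistributive models of classical logic. The variety $\mathcal W$ does not
contain $\MO_2$. It contains the non-Boolean hexagon formed by the chains
$0<a<b<1$ and $0<b'<a'<1$, because the hexagon has a homomorphism onto $\two^2$
which sends only $0$ to $0$. The proof below uses J\'onsson's amalgam of posets
\cite{J} and the familiar representation of ortholattices by an orthogonality
relation \cite{G}. The additional step is to give each point a classical
neighbour.

\begin{proposition} \label{W}
$\mathcal W$ has the superamalgamation property.
\end{proposition}

\begin{proof}
We first show that every proper filter in a member of $\mathcal W$ is sent to
$1$ by some homomorphism onto $\two$. Extend it to a maximal proper filter $U$.
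If $y,y'\notin U$, there is $x\in U$ with $x\wedge y=x\wedge y'=0$. Then
$x\leq\gamma(x,y)=0$, which is impossible. So the characteristic function of
$U$ preserves $\wedge$ and $'$.

Let $\mathbf C$ be a common subalgebra of $\mathbf A,\mathbf B\in\mathcal W$,
with $C=A\cap B$. We may assume that the algebras are nontrivial. Give
$P=A\cup B$ the partial order which extends the orders of $\mathbf A$ and
$\mathbf B$, and in which an element of one is below an element of the other
exactly when some element of $C$ lies between them \cite[Lemma 3.3]{J}. Then
$'$ is an antitone involution of $P$.

Call $h:P\to\two$ a \emph{valuation} if it is a homomorphism on both
$\mathbf A$ and $\mathbf B$. Valuations are isotone. Every nonzero $a\in P$ is
sent to $1$ by some valuation. Indeed, if $a\in A$, say, choose a homomorphism
$g:\mathbf A\to\two$ with $g(a)=1$, and apply the first paragraph to the filter
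of $\mathbf B$ generated by $g^{-1}(1)\cap C$.

Let $X$ be the set of the pairs $(a,h)$ with $a\in P$, $h$ a valuation and
$h(a)=1$. Let $Y$ be obtained from $X$ by adding a new point $\xi^*$ for each
$\xi\in X$. For $\xi=(a,h)$, put
\[
F_\xi=\{\,p\in P\mid a\leq p\,\},\qquad F_{\xi^*}=h^{-1}(1),\qquad
h_\xi=h_{\xi^*}=h.
\]
We define a reflexive and symmetric neighbourhood relation on $Y$. Two points
$(a,h)$ and $(b,k)$ of $X$ are neighbours if $a\not\leq b'$. The neighbours of
$\xi^*$ are $\xi$ and $\xi^*$. For $S\subseteq Y$, let $S^\perp$ be the set of
the points with no neighbour in $S$. The sets of the form $S^\perp$ constitute
an ortholattice under $\cap$ and ${}^\perp$.

For $p\in P$, let $\widehat p=\{\,\eta\in Y\mid p\in F_\eta\,\}$. We claim that
$\widehat p^{\,\perp}=\widehat{p'}$. Suppose that a point of $\widehat{p'}$ has
a neighbour in $\widehat p$. If both points are in $X$, with first coordinates
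$a$ and $b$, we get $a\leq p'\leq b'$, a contradiction. Otherwise one valuation
sends both $p$ and $p'$ to $1$, again a contradiction. Conversely, let
$\eta\notin\widehat{p'}$. If $\eta\notin X$, then $\eta\in\widehat p$, and
$\eta$ is its own neighbour. If $\eta=(a,h)$, then $a\not\leq p'$, so $p\neq0$
and $\eta$ has a neighbour $(p,k)\in\widehat p$. The claim is proved.

Each $F_\eta$ intersects $A$ and $B$ in proper filters. Hence
$p\mapsto\widehat p$ is a homomorphism on $\mathbf A$ and on $\mathbf B$.
Considering the points $(p,h)$, we see that $\widehat p\subseteq\widehat q$ if
and only if $p\leq q$ in $P$. So the ortholattice $\mathbf D$ generated by the
sets $\widehat p$ superamalgamates $\mathbf A$ and $\mathbf B$ over $\mathbf C$.

To see that $\mathbf D\in\mathcal W$, consider terms $t$ built from elements of
$P$ by $\wedge$ and $'$. Let $\widehat t$ be the value of $t$ in $\mathbf D$,
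and $h(t)$ its value in $\two$ under a valuation $h$. We prove by simultaneous
induction on $t$ that
\begin{enumerate}[(a)]
\item if $\eta\in\widehat t$, then $h_\eta(t)=1$;
\item if $\xi\in X$ and $h_\xi(t)=1$, then $\xi^*\in\widehat t$.
\end{enumerate}
Only the step from $t$ to $t'$ needs an argument. Every $\eta\in Y$ has a
neighbour $\xi^*$ with $h_\xi=h_\eta$. If $\eta\in\widehat t^{\,\perp}$, then
$\xi^*\notin\widehat t$, so $h_\eta(t)=0$ by (b). On the other hand, if
$h_\xi(t)=0$, then neither $\xi$ nor $\xi^*$ is in $\widehat t$, by (a), so
$\xi^*\in\widehat t^{\,\perp}$. This completes the induction.

Every valuation gives the value $0$ to $\gamma(t_1,t_2)$. By (a), the value of
this term in $\mathbf D$ is empty.
\end{proof}

We have not determined all the varieties of ortholattices with AP. Is there any
besides the trivial variety, Boolean algebras, $\mathcal W$ and the variety of
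all ortholattices? By Theorem \ref{var}, it would have to contain a lattice
which is not orthomodular.

\begin{thebibliography}{MMT}

\bibitem[BH1]{BH} G. Bruns, J. Harding,
\emph{Amalgamation of ortholattices},
Order \textbf{14} (1997/98), 193--209.

\bibitem[BH2]{BH2} G. Bruns, J. Harding,
\emph{Algebraic aspects of orthomodular lattices},
in: Current Research in Operational Quantum Logic,
Kluwer, Dordrecht, 2000, 37--65.

\bibitem[DJ]{DJ} A. Day, J. Je\v zek,
\emph{The amalgamation property for varieties of lattices},
Trans. Amer. Math. Soc. \textbf{286} (1984), 251--256.

\bibitem[G]{G} R. I. Goldblatt,
\emph{Semantic analysis of orthologic},
J. Philos. Logic \textbf{3} (1974), 19--35.

\bibitem[GJL]{GJL} G. Gr\"atzer, B. J\'onsson, H. Lakser,
\emph{The amalgamation property in equational classes of modular lattices},
Pacific J. Math. \textbf{45} (1973), 507--524.

\bibitem[Ha]{Ha} P. R. Halmos,
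\emph{Two subspaces},
Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem[Ho]{H} W. Hodges,
\emph{Model Theory},
Cambridge University Press, Cambridge, 1993.

\bibitem[J1]{J} B. J\'onsson,
\emph{Universal relational systems},
Math. Scand. \textbf{4} (1956), 193--208.

\bibitem[J2]{J1} B. J\'onsson,
\emph{Extensions of relational structures},
in: The Theory of Models, North-Holland, Amsterdam, 1965, 146--157.

\bibitem[K]{K} G. Kalmbach,
\emph{Orthomodular Lattices},
Academic Press, London, 1983.

\bibitem[L]{L} P. Lipparini,
\emph{Preservation of superamalgamation by expansions},
arXiv:2203.10570.

\bibitem[Ma]{Ma} L. L. Maksimova,
\emph{Craig's theorem in superintuitionistic logics and amalgamable varieties
of pseudo-Boolean algebras},
Algebra and Logic \textbf{16} (1977), 427--455.

\bibitem[MMT]{MMT} G. Metcalfe, F. Montagna, C. Tsinakis,
\emph{Amalgamation and interpolation in ordered algebras},
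J. Algebra \textbf{402} (2014), 21--82.

\bibitem[Mi]{Mi} Y. Miyazaki,
\emph{The super-amalgamation property of the variety of ortholattices},
Rep. Math. Logic \textbf{33} (1999), 45--63.

\bibitem[PM]{PM} M. Pavi\v ci\'c, N. D. Megill,
\emph{Non-orthomodular models for both standard quantum logic and standard
classical logic: repercussions for quantum computers},
Helv. Phys. Acta \textbf{72} (1999), 189--210.

\end{thebibliography}

\end{document}
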